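\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[hmargin=3.2cm,vmargin=3.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,amscd}

\theoremstyle{plain}
\newtheorem*{main}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Rel}{\mathrm{Rel}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ct}{\mathrm{ct}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\sym}{\mathbb{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\MM}{\overline{\mathcal{M}}}

\title[A short proof of Petersen's theorem]{A short proof of Petersen's theorem on the tautological ring in genus one}
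\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Petersen proved that the strata of $\MM_{1,n}$ span its even cohomology, subject only to the WDVV and Getzler relations. We give a simpler proof, in which relations are pushed forward to a fiber power of the universal elliptic curve. It needs neither modular forms nor the cohomology of configuration spaces.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

The moduli space $\MM_{g,n}$ of stable curves is stratified by dual graphs, and the closures of the strata are its most visible algebraic cycles. In genus zero they span the cohomology, by Keel \cite{keel}, and the linear relations among them all come from the WDVV relation on $\MM_{0,4}$ \cite[Theorem 7.3]{km}. Getzler \cite{getzler} discovered a further relation on $\MM_{1,4}$, and announced that with this one addition the same description is valid for the even cohomology in genus one. This was proved by Petersen \cite{petersen}. The purpose of this note is to give a simpler proof.

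To state the theorem, let $\Gamma$ be a stable graph of genus $g\leq 1$ with $n$ legs. Put $\M_\Gamma=\prod_v\M_{g(v),n(v)}$ and $\MM_\Gamma=\prod_v\MM_{g(v),n(v)}$, and let $\xi_\Gamma\colon\MM_\Gamma\to\MM_{g,n}$ be the gluing map. The stratum of $\Gamma$ is $\xi_\Gamma(\M_\Gamma)=\M_\Gamma/\Aut(\Gamma)$. A stratum of $\MM_\Gamma$ is a product of strata of the factors. By a \emph{strata cycle} we mean a formal $\Q$-linear combination of closures of strata, regarded as substacks.

Getzler's relation \cite[Theorem 1.8]{getzler} says that the strata cycle
\[ \gamma=12\delta_{2,2}-4\delta_{2,3}-2\delta_{2,4}+6\delta_{3,4}+\delta_{0,3}+\delta_{0,4}-2\delta_\beta \]
is homologous to zero on $\MM_{1,4}$. Here $\delta_{2,2}$ is the sum of the three strata in which the genus one component has two rational tails with two markings each. The cycle $\delta_{2,3}$ is the sum of the twelve strata in which the genus one component has one marking, the other three lying on a chain of two rational curves. About the other terms we need only know that each of their graphs either has no vertex of genus one, or has a four-valent vertex of genus zero.

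A vertex $v$ of $\Gamma$ and four half-edges at $v$ determine a forgetful map $f\colon\MM_\Gamma\to\MM_{g(v),4}$. Let $\Rel_{g,n}$ be the span of all strata cycles $\xi_{\Gamma*}f^*c$, where $c$ is a difference of two boundary points of $\MM_{0,4}$ if $g(v)=0$, and $c=\gamma$ if $g(v)=1$. These are the WDVV and Getzler relations, and they are homologous to zero. The genus zero theorem quoted above says that every strata cycle homologous to zero on $\MM_{0,n}$ lies in $\Rel_{0,n}$.

\begin{main}[Petersen]
Let $n\geq 1$.
\begin{enumerate}
\item The classes of strata span $H^{2\bullet}(\MM_{1,n},\Q)$.
\item Every strata cycle homologous to zero on $\MM_{1,n}$ lies in $\Rel_{1,n}$.
\end{enumerate}
\end{main}

The tautological subring $R^\bullet(\MM_{1,n})$ of the Chow ring is spanned by strata \cite[5.12]{gv}, and $\gamma$ is rationally equivalent to zero \cite{pandharipande}. So the theorem implies that $R^\bullet(\MM_{1,n})\to H^{2\bullet}(\MM_{1,n},\Q)$ is an isomorphism, and hence that $R^\bullet(\MM_{1,n})$ is Gorenstein.

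Petersen proves (2) by determining $\gr^W_{2i}H^{2i-1}(\M_{1,n})$. He first passes to the configuration space of an elliptic curve, using Zucker's Hodge theory with coefficients and the Eichler--Shimura isomorphism. He then analyzes the Cohen--Taylor spectral sequence by means of the Pieri and branching rules, and finishes with a separate calculation on $\M_{1,5}$. We know of no other proof of (2), and recent work on related spaces \cite{devkota} still relies on this analysis.

Here we avoid determining that group. Contracting rational tails maps the space of curves of compact type to the fiber power $\E^{n-1}$ of the universal elliptic curve. Under this map strata push forward to polydiagonals or to zero, and Getzler's relation becomes a relation with seven terms. A short straightening argument shows that there are no other relations among polydiagonals. Thus any relation among strata can be corrected by Getzler relations so that its pushforward is the zero cycle. Such a relation turns out to hold already on the boundary of $\MM_{1,n}$, where induction applies. The reason is that the obstruction comes from classes that are alternating in the markings, whereas a boundary stratum of positive dimension is always fixed by a transposition. Besides Getzler's relation and the genus zero theorem, we use only the formal properties of Deligne's weight filtration, the topological Leray spectral sequence of a torus bundle, and the classical basis of $\SL_2$-invariant tensors.

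Section \ref{strata} reduces the theorem to two statements about the pair $(\MM_{1,n},\M_{1,n})$. Section \ref{fiber} treats the powers of one elliptic curve. In Section \ref{family} we let the curve vary and prove the two statements.

Several ingredients are borrowed. Section \ref{strata} is a variant of the first step of \cite{petersen}, and the proof of (1) is close to the known ones. In particular, Lemma \ref{span} is the argument of \cite[Proposition 3.7]{petersen}, and Canning, Larson and Payne \cite[Section 2]{clp} use $\E^{n-1}$ to find the pure cohomology of $\M_{1,n}$. Proposition \ref{poly} is an additive form of Tavakol's presentation of the tautological ring of a power of an elliptic curve \cite[Section 4]{tavakol}; he too obtains its relations by pushing Getzler's relation down, in his study of curves of compact type. The alternating part of the cohomology of $\M_{1,n}$ and of its boundary was studied by Consani and Faber \cite{cf}. What we add is the comparison of boundary maps in Section \ref{contract}, which makes the elementary Proposition \ref{poly} sufficient for the relations on all of $\MM_{1,n}$, and the use of part (1) in place of Eichler--Shimura theory in Proposition \ref{odd}.

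All spaces are complex varieties or separated Deligne--Mumford stacks of finite type over $\C$. Coefficients are rational, so a stack has the same (co)homology as its coarse space. Tate twists are omitted.

\section{Reduction to the open stratum}\label{strata}

This section deduces the Main Theorem from Theorems \ref{gen} and \ref{rel} below, whose proofs are postponed to Section \ref{family}.

We write $H_i(Y)=H^i_c(Y)^\vee$ for Borel--Moore homology, and recall the following facts \cite{deligne,ps}. The mixed Hodge structure on $H_i(Y)$ has weights $\geq -i$, and it is pure of weight $-i$ if $Y$ is smooth and proper. Proper pushforward, restriction to an open subset, and the connecting map of a closed subset are morphisms of mixed Hodge structures. The functors $\gr^W_w$ are exact. Set
\[ P_k(Y)=W_{-2k}H_{2k}(Y),\qquad Q_k(Y)=\gr^W_{-2k}H_{2k+1}(Y). \]
The class $[z]$ of a $k$-dimensional algebraic cycle $z$ lies in $P_k(Y)$. If $Y'\subset Y$ is closed with complement $U$, then applying $\gr^W_{-2k}$ to the long exact sequence gives an exact sequence
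\begin{equation}\label{seq}\tag{$\ast$}
Q_k(Y)\to Q_k(U)\xrightarrow{\ \ud\ }P_k(Y')\to P_k(Y)\to P_k(U)\to 0.
\end{equation}
It is compatible with restriction to open subsets of $Y$, and with pushforward along a proper map of pairs $h\colon(\widetilde Y,h^{-1}Y')\to(Y,Y')$.

\begin{thm}\label{gen}
We have $P_k(\M_{1,n})=0$ for $k<n$.
\end{thm}

\begin{cor}\label{spanned}
Let $\Gamma$ have genus one, and let $Y\subset\MM_\Gamma$ be a closed union of strata. Then $P_k(Y)$ is spanned by the classes of the $k$-dimensional strata of $Y$.
\end{cor}

\begin{proof}
Each $\M_{0,r}$ is open in an affine space. So a stratum $S$ is the quotient by a finite group of an open subset of either $\C^N$ or $\C^N\times\M_{1,s}$. By Theorem \ref{gen} and the surjectivity in \eqref{seq}, $P_k(S)$ vanishes unless $k=\dim S$, in which case it is spanned by the fundamental class. Now apply \eqref{seq} to a stratum $U=S$ that is open in $Y$, and induct on the number of strata.
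\end{proof}

For $Y=\MM_{1,n}$ we have $P_k(Y)=H_{2k}(Y)$, so this gives part (1). To state what is needed for part (2), write $\partial\M_{1,n}=\MM_{1,n}\setminus\M_{1,n}$ and $\partial\M_\Gamma=\MM_\Gamma\setminus\M_\Gamma$.

\begin{thm}\label{rel}
Let $z$ be a strata cycle of dimension $k<n$ that is homologous to zero on $\MM_{1,n}$. There is a $k$-dimensional cycle $y\in\Rel_{1,n}$ such that $[z-y]=0$ in $P_k(\partial\M_{1,n})$.
\end{thm}

\begin{proof}[Proof of part \textup{(2)}]
We use induction on $n$. Let $\Gamma$ be a graph with at least one edge. A genus one vertex of $\Gamma$ has valence less than $n$, so we know the relations among strata on every factor of $\MM_\Gamma$. By the K\"unneth formula, the class map for strata cycles on $\MM_\Gamma$ is the tensor product of the class maps of the factors. Its kernel is therefore spanned by products of an element of $\Rel_{g(v),n(v)}$ on one factor with strata on the others. Since gluing maps compose to gluing maps, we conclude that
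\begin{equation}\label{glue}\tag{$\ast\ast$}
\xi_{\Gamma*}w\in\Rel_{1,n}\quad\text{if $w$ is a strata cycle homologous to zero on $\MM_\Gamma$.}
\end{equation}

By Theorem \ref{rel} it is enough to prove the following: if $Y\subset\partial\M_{1,n}$ is a closed union of strata and $z$ is a $k$-dimensional strata cycle on $Y$ with $[z]=0$ in $P_k(Y)$, then $z\in\Rel_{1,n}$. We do this by induction on the number of strata of $Y$, the empty case being trivial.

Choose a stratum $S=\M_\Gamma/\Aut(\Gamma)$ open in $Y$, and put $Y'=Y\setminus S$. Restriction to $S$ shows that $S$ does not occur in $z$. Thus $z$ is a cycle on $Y'$, and by \eqref{seq} its class in $P_k(Y')$ is $\ud u$ for some $u\in Q_k(S)$. Lift $u$ to $\tilde u\in Q_k(\M_\Gamma)$. By Corollary \ref{spanned}, $\ud\tilde u\in P_k(\partial\M_\Gamma)$ is the class of a strata cycle $w$. This cycle is homologous to zero on $\MM_\Gamma$ by \eqref{seq}, so $\xi_{\Gamma*}w\in\Rel_{1,n}$ by \eqref{glue}. As $\xi_\Gamma^{-1}(Y')=\partial\M_\Gamma$, we have $[\xi_{\Gamma*}w]=\ud u=[z]$ in $P_k(Y')$. Hence $z-\xi_{\Gamma*}w\in\Rel_{1,n}$ by the induction hypothesis for $Y'$.
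\end{proof}

\section{Polydiagonals in a power of an elliptic curve}\label{fiber}

Fix an elliptic curve $E$, and put $V=H^1(E)$ and $G=\SL_2(\Z)$. We identify $E^n/E$ with $E^{n-1}$ by setting $x_n=0$. A partition $\pi$ of the set $\{1,\dots,n\}$ defines a polydiagonal $\Delta_\pi\subset E^{n-1}$, on which $x_a=x_b$ whenever $a$ and $b$ lie in the same block. Our aim is to find all linear relations among the classes $[\Delta_\pi]$.

Given a partition $\sigma$ and four of its blocks $I,J,K,L$, we define a \emph{seven-term expression} as the formal combination of partitions
\[ IJ|KL+IK|JL+IL|JK-IJK|L-IJL|K-IKL|J-JKL|I. \]
Here juxtaposed blocks are merged, and the other blocks of $\sigma$ are left unchanged.

We shall use the K\"unneth decomposition of $H^\bullet(E^{n-1})$. For distinct $a,b<n$, let $p_a$ be the class of the divisor $x_a=0$, and write the class of the divisor $x_a=x_b$ as $p_a+p_b+\omega_{ab}$. Then $\omega_{ab}$ is a generator of $\wedge^2V\subset V\otimes V$, placed in the factors $a$ and $b$. With $p_Z=\prod_{a\in Z}p_a$ we have
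\[ H^\bullet(E^{n-1})=\bigoplus_{Z,T}\ p_Z\cdot V^{\otimes T}, \]
where $Z$ and $T$ run over pairs of disjoint subsets of $\{1,\dots,n-1\}$.

\begin{prop}\label{poly}
The classes $[\Delta_\pi]$ span $H^\bullet(E^{n-1})^G$, and the space of linear relations among them is spanned by the seven-term expressions.
\end{prop}

\begin{proof}
First we check that these expressions are relations. The class $q(e)\in H_2(E^3)$ of the map $t\mapsto(e_1t,e_2t,e_3t)$ from $E$ to $E^3$ is a quadratic form in $e\in\Z^3$, because $H_2=\wedge^2H_1$. Hence $\sum_{e\in\{0,1\}^3}(-1)^{e_1+e_2+e_3}q(e)=0$. This is the seven-term relation for $n=4$, familiar as the homological triviality of the modified diagonal \cite{gs}. If $\sigma$ has $r$ blocks, pull this relation back along the projection $\Delta_\sigma=E^r/E\to E^4/E$ given by $I,J,K,L$, and push it forward to $E^{n-1}$.

Place $1,\dots,n-1$ in order on a circle, and draw two-element subsets as chords. Call the block containing $n$ the \emph{root}. Call a partition \emph{standard} if all blocks other than the root have at most two elements, and no two of their chords cross. It suffices to show that the standard partitions give a basis of the invariants, and that they span all partitions modulo seven-term expressions.

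\emph{Basis.} By the theorem of Rumer, Teller and Weyl \cite{rtw}, the $\SL_2$-invariants of $V^{\otimes T}$ have a basis consisting of the products $\omega_\mu=\prod_{\{a,b\}\in\mu}\omega_{ab}$, where $\mu$ runs over the noncrossing perfect matchings of $T$. Since $G$ is Zariski dense in $\SL_2$, the classes $p_Z\omega_\mu$ form a basis of $H^\bullet(E^{n-1})^G$. The pairs $(Z,\mu)$ correspond bijectively to the standard partitions $\pi$: the root is $Z\cup\{n\}$, the pairs in $\mu$ are blocks, and the remaining elements are singletons. Moreover,
\[ [\Delta_\pi]=p_Z\prod_{\{a,b\}\in\mu}(p_a+p_b+\omega_{ab})=p_Z\omega_\mu+(\text{basis elements with larger }Z). \]
So these classes form a basis as well.

\emph{Spanning.} We use descending induction on the size of the root. Suppose that a block other than the root has at least three elements. Split it into nonempty sets $I,J,K$, and let $L$ be the root. Our partition is then the term $IJK|L$ of a seven-term expression whose other six terms have larger roots, and we are done.

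Suppose instead that all blocks other than the root have at most two elements, and that two of them, $\{a,c\}$ and $\{b,d\}$, cross. Split them into four singletons. The resulting expression replaces $ac|bd$ by $-ab|cd-ad|bc$, plus four partitions with the same root that are covered by the previous paragraph. In $ab|cd$ and $ad|bc$ the total length of the chords has decreased, by the triangle inequality. So after finitely many steps no crossings remain.
\end{proof}

We also need to know what is left of $H^\bullet(E^{n-1})$ modulo the diagonals. Regard $\Sym^jV$ as the space of symmetric tensors in $V^{\otimes j}\subset H^j(E^j)$.

\begin{lem}\label{span}
Let $j\geq 2$. The space $H^j(E^{n-1})$ is spanned by multiples of the classes of the divisors $x_a=x_b$, for $a<b\leq n$, together with the pullbacks of $\Sym^jV$ along the coordinate projections $E^{n-1}\to E^j$. The symmetric group $\sym_{j+1}$ acts on $\Sym^jV\subset H^j(E^{j+1}/E)$ by the sign character.
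\end{lem}

\begin{proof}
The ideal generated by the divisor classes contains all $p_a$ and $\omega_{ab}$. So we need only consider the K\"unneth summands $V^{\otimes T}$ with $|T|=j$. A tensor differs from its symmetrization by a sum of tensors each of which is antisymmetric in some pair of factors $a,b$, and such a tensor is a multiple of $\omega_{ab}$. This proves the first assertion.

For the second (cf.\ \cite[Proposition 1]{cf}), note that $\Sym^jV$ is spanned by the cup products $\pr_1^*v\cdots\pr_j^*v$ with $v\in V$. Classes of degree one anticommute, so an integer matrix acting on $E^j$ multiplies such a product by its determinant. The determinant of a permutation acting on $\Z^{j+1}/\Z$ is its sign.
\end{proof}

\section{Fiber powers of the universal elliptic curve}\label{family}

Let $\E\to\M_{1,1}$ be the universal elliptic curve, and let $X_n=\E^n/\E\cong\E^{n-1}$, with products taken over $\M_{1,1}$. This smooth stack of dimension $n$ parametrizes smooth genus one curves with $n$ points that are allowed to coincide. A partition $\pi$ with $r$ blocks defines a polydiagonal $D_\pi\cong X_r$ in $X_n$, whose fiber over $E$ is $\Delta_\pi$. The union $D$ of the $D_\pi$ with $r<n$ is the complement of $\M_{1,n}$.

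\subsection{Restriction to the open stratum}

The Leray spectral sequence of $X_n\to\M_{1,1}$ has $E_2^{pq}=H^p(G,H^q(E^{n-1}))$. This is zero for $p>1$, because $G$ has a free subgroup of finite index. It is zero for odd $q$, because the central element $-1\in G$ then acts as $-1$ on the coefficients. For even $j$ we therefore have
\begin{equation}\label{leray}\tag{$\dagger$}
H^j(X_n)=H^j(E^{n-1})^G,\qquad H^{j+1}(X_n)=H^1(G,H^j(E^{n-1})),
\end{equation}
compatibly with cup products and with maps over $\M_{1,1}$. We use \eqref{leray} only as a statement about vector spaces, without reference to Hodge structures.

\begin{proof}[Proof of Theorem \ref{gen}]
By \eqref{leray}, Proposition \ref{poly} and Poincar\'e duality, $H_{2k}(X_n)$ is spanned by the $k$-dimensional $D_\pi$. For $k<n$ these do not meet $\M_{1,n}$. So the surjection $P_k(X_n)\to P_k(\M_{1,n})$ is zero.
\end{proof}

Corollary \ref{spanned} is now established, and we can use it to control the odd degrees.

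\begin{prop}\label{odd}
The restriction map $Q_k(X_n)\to Q_k(\M_{1,n})$ is zero for $k<n$.
\end{prop}

\begin{proof}
Put $j=2(n-k)-2$. By Poincar\'e duality, we must show that the image of $H^{j+1}(X_n)\to H^{j+1}(\M_{1,n})$ has $\gr^W_{j+2}=0$. If $j=0$ then $H^1(X_n)=H^1(G,\Q)=0$, as $G$ is generated by elements of finite order. So assume $j\geq 2$.

Lemma \ref{span} gives a surjection
\[ \bigoplus_{a<b}H^{j-2}(E^{n-1})\ \oplus\bigoplus_{|T|=j}\Sym^jV\longrightarrow H^j(E^{n-1}) \]
of algebraic representations of $\SL_2$. It splits, so it remains surjective after applying $H^1(G,-)$. By \eqref{leray} and the second part of that lemma, $H^{j+1}(X_n)$ is thus spanned by multiples of the diagonal divisors and by pullbacks of $\sym_{j+1}$-alternating classes along forgetful maps $X_n\to X_{j+1}$. The former vanish on $\M_{1,n}$. So our image is contained in a sum of pullbacks of the alternating part of $H^{j+1}(\M_{1,j+1})$, which is a mixed Hodge substructure. It now suffices to show that
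\[ \gr^W_{j+2}H^{j+1}(\M_{1,j+1})=Q_{j/2}(\M_{1,j+1}) \]
has no nonzero alternating element.

By purity $Q_{j/2}(\MM_{1,j+1})=0$, so \eqref{seq} embeds this space equivariantly in $P_{j/2}(\partial\M_{1,j+1})$. By Corollary \ref{spanned} the latter is spanned by boundary strata of dimension $j/2>0$. We claim that the graph of such a stratum has two legs at the same vertex. Granting this, the transposition of those legs fixes the class of the stratum. Hence the alternating projector kills all of $P_{j/2}(\partial\M_{1,j+1})$, as required.

To prove the claim, call a vertex an \emph{end} if it has valence one after the legs are deleted. An end of genus zero carries at least two legs, by stability. Suppose there is no such end. Then the graph is not a tree, since a tree with an edge has at least two ends. So all vertices have genus zero, there are no ends, and the graph is a single cycle. As the dimension is positive, some vertex has valence at least four, and this vertex carries at least two legs.
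\end{proof}

\subsection{Contracting rational tails}\label{contract}

Let $\M_{1,n}^\ct\subset\MM_{1,n}$ be the open substack of curves of compact type, that is, of curves having a smooth component of genus one. Contracting all other components defines a morphism
\[ \rho\colon\M_{1,n}^\ct\to X_n, \]
whose $a$th coordinate is the map $\M_{1,n}^\ct\to\M_{1,2}^\ct=\E$ remembering the markings $a$ and $n$. It is proper, since both sides are proper over $\M_{1,1}$. It is the identity on $\M_{1,n}$, and $\rho^{-1}(D)=\M_{1,n}^\ct\setminus\M_{1,n}$. For cycles and homology classes on $\MM_{1,n}$ or its boundary, we write $\rho_*$ for restriction to the compact type locus followed by pushforward along $\rho$.

It is easy to evaluate $\rho_*$ on the closure of the stratum of a graph $\Gamma$. If $\Gamma$ has no genus one vertex, the result is zero. Otherwise $\Gamma$ is a tree without automorphisms, and the $r$ half-edges at its genus one vertex divide the legs into a partition $\pi$ with $r$ blocks. On the stratum $\M_\Gamma$, the map $\rho$ is the projection to the factor $\M_{1,r}$, which is open in $D_\pi$. So the result is the cycle $D_\pi$ if all genus zero vertices are trivalent, and zero if not.

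\begin{lem}\label{lift}
Every seven-term expression, viewed as a combination of the cycles $D_\pi$, equals $\rho_*y$ for a cycle $y\in\Rel_{1,n}$ of the same dimension.
\end{lem}

\begin{proof}
Let the expression be given by $I,J,K,L$ and a partition $\sigma$ with $r$ blocks. Choose a tree $\Gamma$ with associated partition $\sigma$ whose genus zero vertices are all trivalent. The four blocks determine a forgetful map $f\colon\MM_\Gamma=\MM_{1,r}\to\MM_{1,4}$. The pullback of a stratum under $f$ is the sum over all ways of attaching the other $r-4$ half-edges to its vertices. By the rule above, a term of $\xi_{\Gamma*}f^*\gamma$ survives $\rho_*$ exactly when it comes from $\delta_{2,2}$ or $\delta_{2,3}$ and all these half-edges are attached to the genus one vertex.

The three terms of $\delta_{2,2}$ give $IJ|KL$, $IK|JL$ and $IL|JK$. The twelve terms of $\delta_{2,3}$ give each of the other four partitions three times. Since the coefficients in $\gamma$ are $12$ and $-4$, we may take $y=\frac1{12}\xi_{\Gamma*}f^*\gamma$.
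\end{proof}

\begin{proof}[Proof of Theorem \ref{rel}]
The cycle $\rho_*z$ is a combination of polydiagonals that is homologous to zero on $X_n$, and hence on the fiber $E^{n-1}$. By Proposition \ref{poly} it is a combination of seven-term expressions, which we may take to be $k$-dimensional. Lemma \ref{lift} then gives a $k$-dimensional $y\in\Rel_{1,n}$ such that $\rho_*(z-y)=0$ \emph{as a cycle}.

Compare the sequences \eqref{seq} for the two open embeddings of $\M_{1,n}$, in $\MM_{1,n}$ and in $X_n$:
\[
\begin{CD}
@. Q_k(\M_{1,n}) @>{\ud}>> P_k(\partial\M_{1,n}) @>>> P_k(\MM_{1,n})\\
@. @| @VV{\rho_*}V @.\\
Q_k(X_n) @>>> Q_k(\M_{1,n}) @>{\ud'}>> P_k(D). @.
\end{CD}
\]
The rows are exact. The square commutes, since \eqref{seq} is compatible with open restriction and proper pushforward. As $z-y$ is homologous to zero on $\MM_{1,n}$, its class in $P_k(\partial\M_{1,n})$ is $\ud u$ for some $u$. Then $\ud'u=[\rho_*(z-y)]=0$. But $\ud'$ is injective by Proposition \ref{odd}. Therefore $u=0$, and $[z-y]=0$ in $P_k(\partial\M_{1,n})$.
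\end{proof}

With Theorems \ref{gen} and \ref{rel} established, the proof of the Main Theorem is complete.

\begin{thebibliography}{RTW32}

\bibitem[CLP23]{clp}
S.~Canning, H.~Larson and S.~Payne, \emph{Extensions of tautological rings and motivic structures in the cohomology of $\MM_{g,n}$}, arXiv:2307.08830.

\bibitem[CF06]{cf}
C.~Consani and C.~Faber, \emph{On the cusp form motives in genus $1$ and level $1$}, Adv. Stud. Pure Math. \textbf{45} (2006), 297--314.

\bibitem[Del74]{deligne}
P.~Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES \textbf{44} (1974), 5--77.

\bibitem[Dev26]{devkota}
P.~Devkota, \emph{Tautological ring of the strata of differentials in genus one}, arXiv:2612.23228.

\bibitem[Get97]{getzler}
E.~Getzler, \emph{Intersection theory on $\MM_{1,4}$ and elliptic Gromov--Witten invariants}, J. Amer. Math. Soc. \textbf{10} (1997), 973--998.

\bibitem[GV05]{gv}
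T.~Graber and R.~Vakil, \emph{Relative virtual localization and vanishing of tautological classes on moduli spaces of curves}, Duke Math. J. \textbf{130} (2005), 1--37.

\bibitem[GS95]{gs}
B.~Gross and C.~Schoen, \emph{The modified diagonal cycle on the triple product of a pointed curve}, Ann. Inst. Fourier \textbf{45} (1995), 649--679.

\bibitem[Kee92]{keel}
S.~Keel, \emph{Intersection theory of moduli space of stable $n$-pointed curves of genus zero}, Trans. Amer. Math. Soc. \textbf{330} (1992), 545--574.

\bibitem[KM94]{km}
M.~Kontsevich and Yu.~Manin, \emph{Gromov--Witten classes, quantum cohomology, and enumerative geometry}, Comm. Math. Phys. \textbf{164} (1994), 525--562.

\bibitem[Pan99]{pandharipande}
R.~Pandharipande, \emph{A geometric construction of Getzler's elliptic relation}, Math. Ann. \textbf{313} (1999), 715--729.

\bibitem[PS08]{ps}
C.~Peters and J.~Steenbrink, \emph{Mixed Hodge structures}, Springer, 2008.

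\bibitem[Pet14]{petersen}
D.~Petersen, \emph{The structure of the tautological ring in genus one}, Duke Math. J. \textbf{163} (2014), 777--793; arXiv:1205.1586.

\bibitem[RTW32]{rtw}
G.~Rumer, E.~Teller and H.~Weyl, \emph{Eine f\"ur die Valenztheorie geeignete Basis der bin\"aren Vektorinvarianten}, Nachr. Ges. Wiss. G\"ottingen, Math.-Phys. Kl. (1932), 499--504.

\bibitem[Tav11]{tavakol}
M.~Tavakol, \emph{The tautological ring of $M_{1,n}^{ct}$}, Ann. Inst. Fourier \textbf{61} (2011), 2751--2779; arXiv:1007.3091.

\end{thebibliography}

\end{document}
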